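# The levels at which spaces of maps with symplectic graph change

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coffey showed that the homotopy type of the space of degree $d$ maps $\Sigma\to\Gamma$ with symplectic graph can change only when the ratio $K$ of the two areas passes an integer. We determine at which integers a change occurs, for all closed oriented surfaces and all degrees. The inclusion across an integer $k>\max(0,-d)$ is a weak homotopy equivalence if and only if $\chi(\Sigma)\ge(d+2k)\chi(\Gamma)$. When this inequality holds, the space is already equivalent to the space of all maps of degree $d$. When it fails, the inclusion is not an isomorphism on mod 2 homology. For two spheres we also show that, in every degree $d\geq 0$, the space is equivalent to the space of rational maps when $K\le1$, and we compute its Betti numbers for all $d$ and $K$.

## 1 Introduction and motivation

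Segal [Seg79] proved that the space $\mathrm{Rat}_d$ of holomorphic self-maps of $\mathbb{CP}^1$ of degree $d$ approximates the space of all degree $d$ maps. Between the two lie the maps whose graphs are symplectic for a product form. These make sense for any two surfaces $\Sigma,\Gamma$ with area forms, and they form a space $\mathcal M_d^K$ which grows with the ratio $K$ of the areas.

Coffey [Cof04] modelled $\mathcal M_d^K$ by maps having a value with few pre-images, and deduced that its homotopy type depends only on $\lceil K\rceil$. He computed it at the lowest level in degrees $0$ and $\pm1$ for a spherical domain, and in degree $0$ for a torus. A related quantization for maps with prescribed Jacobian appears in [Cof05]. These results leave open which of the permitted changes take place.

In sections 2 and 3 we answer this for all surfaces. The answer can be read as a version for families of the theorems of Kneser [Kne30] and Edmonds [Edm79], which concern the simplification of a single map. Its main ingredient is a sharp inequality between the energy of a map to $S^2$ and the instability of a rank two holomorphic bundle.

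In section 4 we take both surfaces to be spheres, and extend Coffey's computations to all degrees and, rationally, to all levels.

Several of our tools are borrowed. The passage from area to energy is Morrey's, and the use of the Bochner formulas follows Eells and Wood [EW76]. Energy bounds for odd families of sphere-valued maps appear, for a different purpose, in [KS20]. Our Chern class computation is of the kind that proves the existence of special divisors [ACGH85]. Section 4 adapts the stratification of Abreu and McDuff [Abr98, AM00], and describes curves by their intersection divisors, as in [Seg79] and in Miller's work on $J$-holomorphic curves [Mil13].

We do not treat manifolds of dimension greater than two, to which Coffey's model also applies. Nor do we find the lowest homological degree in which each change is visible.

## 2 General results

Throughout, $\Sigma$ and $\Gamma$ are closed connected oriented surfaces of genus $g$ and $h$. Maps are smooth, and homotopy equivalence means weak homotopy equivalence.

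**Convention.** We fix area forms $\omega$ on $\Sigma$ and $\sigma_\Gamma$ on $\Gamma$ of total area one, and use the product form $\sigma=K\omega+\sigma_\Gamma$. By Moser's lemma we may choose $\omega$ and $\sigma_\Gamma$ as we like.

### 2.1 A model: maps of bounded area

**Definition 2.1.** Let $\mathcal M_d=\mathcal M_d^\infty$ be the space of degree $d$ maps $\Sigma\to\Gamma$, and put $\mathrm{Ar}(f)=\int_\Sigma|f^*\sigma_\Gamma|$. Denote by:

1. $\mathcal M_d^K$ the $f\in\mathcal M_d$ with $K\omega+f^*\sigma_\Gamma>0$;
2. $\mathcal A_d^a$ the $f\in\mathcal M_d$ with $\mathrm{Ar}(f)<a$;
3. $\mathcal{NS}_d^a$ the $f\in\mathcal M_d$ having a regular value with fewer than $a$ pre-images.

Thus $\mathrm{Ar}(f)$ is the average number of pre-images. It equals $d+2NV(f)$, where $NV$ is Coffey's negative volume.

**Theorem 2.2** ([Cof04], Propositions 3.7 and 3.9). *For $K>0$ the inclusions $\mathcal M_d^K\subset\mathcal A_d^{d+2K}\subset\mathcal{NS}_d^{d+2K}$ are homotopy equivalences.*

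The last space depends only on $\lceil K\rceil$, and is empty if $K\le-d$. Composition with a reflection identifies $\mathcal A_d^a$ with $\mathcal A_{-d}^a$, so $\mathcal M_{-d}^{K+d}\simeq\mathcal M_d^K$ for $d\ge0$.

### 2.2 The levels at which the homotopy type changes

**Theorem 2.3.** *Let $K>\max(0,-d)$, let $\lceil K\rceil<K'\le\infty$, and put $m=d+2\lceil K\rceil$. The following are equivalent:*

1. *The inclusion $\mathcal M_d^K\hookrightarrow\mathcal M_d^{K'}$ is a homotopy equivalence.*
2. *This inclusion is an isomorphism on homology with coefficients in $\mathbb F_2$.*
3. *$\chi(\Sigma)\ge m\,\chi(\Gamma)$.*

Call an integer $k>\max(0,-d)$ a **jump** if $\mathcal M_d^k\hookrightarrow\mathcal M_d^{k+1}$ is not a homotopy equivalence.

**Corollary 2.4.**

1. *If $h=0$, or if $h=1$ and $g\ge2$, every such $k$ is a jump.*
2. *If $h=1$ and $g\le1$, there are no jumps.*
3. *If $h\ge2$, the jumps are the $k$ with $(d+2k)(h-1)<g-1$.*

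**Example 2.5.** Take $d=0$, $K=1$, $K'=\infty$. The inclusion of the non-surjective maps into all maps of degree zero is a homotopy equivalence exactly when $g<2h$. The case $g=1$ is Corollary 4.10 of [Cof04].

## 3 Proof of Theorem 2.3

### 3.1 Strategy

Clearly (1) implies (2). Note that $m\ge2$ and $m>|d|$.

If (3) holds, harmonic maps have area less than $m$, and the heat flow gives (1).

If (3) fails, we construct a map $f_0$ of area $m$ which commutes with reflections of $\Sigma$ and $\Gamma$. Its winding number along the fixed curves prevents any deformation through symmetric maps from lowering its area. In finite dimensions Smith theory would now contradict (2). Our spaces are infinite dimensional, so we prove the required Borsuk–Ulam statement directly.

Both directions replace area by energy. Suppose $\sigma_\Gamma$ is the normalized area form of a metric $\mathsf g$. For any conformal structure $c$ on $\Sigma$,
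$$E(f,c):=\tfrac12\int_\Sigma|df|^2\ \ge\ \mathrm{vol}(\Gamma)\,\mathrm{Ar}(f).$$
Fix a metric $\mathsf g_0$ on $\Sigma$. If $c$ is the conformal class of $f^*\mathsf g+\delta\mathsf g_0$, then $E(f,c)$ is at most the area of this metric. For this choice of $c$, therefore,
$$E(f,c)\to\mathrm{vol}(\Gamma)\,\mathrm{Ar}(f)\quad\text{as }\delta\to0,\text{ uniformly on compact families.}\tag{3.1}$$

### 3.2 Harmonic maps: (3) implies (1)

Assume (3). Then $h\ge1$. Give $\Gamma$ a metric of curvature $0$ or $-1$.

**Lemma 3.1.** *Every harmonic map of degree $d$, for any conformal structure on $\Sigma$, has $\mathrm{Ar}(f)<m$.*

**Proof.** It suffices to treat maps whose Jacobian changes sign, as otherwise $\mathrm{Ar}(f)=|d|$. If $h=1$ then $g\le1$, harmonic maps are constant or affine, and there are none to treat.

Let $h\ge2$. In a holomorphic coordinate put $H=|f_z|^2$ and $L=|f_{\bar z}|^2$, so that $H-L$ is the Jacobian. Both have isolated zeros of finite order, and away from these [EW76, SY78]
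$$\Delta\log H=2(H-L)=-\Delta\log L .$$
Put $w=\log(H/L)$ and $\lambda=\max(H,L)$, so that $2\log\lambda=\log HL+|w|$. Kato's inequality gives $\Delta|w|\ge4|H-L|$. The zeros contribute non-negative point masses to $\Delta\log\lambda$, so $\Delta\log\lambda\ge2|H-L|$ as measures on $\Sigma$.

By Gauss–Bonnet the left side has total mass $-4\pi\chi(\Sigma)$. Hence
$$\mathrm{Ar}(f)\le\chi(\Sigma)/\chi(\Gamma)\le m.$$
If $\mathrm{Ar}(f)=m$, then away from the zeros $\Delta|w|=4|H-L|=V|w|$ with $V$ smooth. By the strong maximum principle $w$ vanishes either identically or nowhere. So the Jacobian does not change sign, a contradiction. □

Let $a\ge m$, and let $f_x$ be a disc of maps in $\mathcal M_d$ with boundary in $\mathcal A_d^a$. By (3.1) choose metrics $c_x$ on $\Sigma$ with $E(f_x,c_x)<a\,\mathrm{vol}(\Gamma)$ along the boundary. Run the harmonic map heat flow $f_x^t$.

By [ES64] the flow exists for all time, depends continuously on the data, and has uniformly bounded derivatives for $t\ge1$. Both the energy and $\|\partial_tf^t_x\|_{L^2}$ are non-increasing. Thus the boundary stays in $\mathcal A_d^a$, and $\|\partial_tf_x^t\|^2_{L^2}\le E(f_x,c_x)/t$.

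Any sequence $f_{x_i}^{t_i}$ with $t_i\to\infty$ therefore subconverges smoothly to a harmonic map. By Lemma 3.1 the whole disc lies in $\mathcal A_d^m$ at some finite time. So $\mathcal A_d^a\hookrightarrow\mathcal M_d$ is a homotopy equivalence for every $a\ge m$, and (1) follows from Theorem 2.2.

### 3.3 A symmetric map: reduction to maps into the sphere

From now on assume that (3) fails. Put
$$q=\lceil K\rceil,\qquad p=d+q,\qquad r=\tfrac12\big(m\chi(\Gamma)-\chi(\Sigma)\big).$$
These are positive integers, and $m=p+q$. Write $\Gamma$ as the double of a planar surface $\Gamma_+$, with mirror image $\Gamma_-$.

**Lemma 3.2.** *We can write $\Sigma$ as the double of a connected surface $\Omega$, and find $f_0\in\mathcal M_d$ commuting with the reflections, with $\mathrm{Ar}(f_0)=m$ and $f_{0*}[\partial\Omega]=m[\partial\Gamma_+]$.*

**Proof.** Take a $p$-fold cover of $\Gamma_+$ and a $q$-fold cover of $\Gamma_-$, and reverse the orientation of the second. If $h\ge1$, choose both connected. Compose with a self-map of $\Gamma$ of degree one and non-negative Jacobian which commutes with the reflection, preserves $\Gamma_\pm$, and is constant near a point $y_0\in\partial\Gamma_+$.

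Now attach $r$ bands, compatibly with the orientations, along boundary intervals near which the map equals $y_0$. Send the bands to $y_0$. We can make the resulting surface $\Omega$ connected: there are two pieces if $h\ge1$, while if $h=0$ there are $m$ pieces and $r=m-1+g$.

Since $2\chi(\Omega)=m\chi(\Gamma)-2r=\chi(\Sigma)$, the double of $\Omega$ is $\Sigma$. Almost every point has $p$ positive and $q$ negative pre-images under the doubled map. The two covers contribute $p$ and $q$ to the boundary class. □

Let $\iota$ be the reflection of $\Sigma$, and $C=\partial\Omega$. Conjugation by the reflections defines an involution $\tau$ on maps $\Sigma\to\Gamma$. It does so also on maps $\Sigma\to S^2$, where the unit sphere is reflected in its equator.

For a space $X$ with involution, put $X_\tau=(X\times S^\infty)/\tau$. A fixed point $f$ determines a copy of $\mathbb{RP}^\infty$ in $X_\tau$, and so classes $[f]_N\in H_N(X_\tau;\mathbb F_2)$.

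**Proposition 3.3.** *Let $f_1:\Sigma\to S^2$ be fixed by $\tau$, and suppose that it maps $C$ to the equator with total degree $m\geq 1$. Then for some $N$ the class $[f_1]_N\in H_N(C^\infty(\Sigma,S^2)_\tau;\mathbb F_2)$ does not come from the subspace of maps with $\mathrm{Ar}<m$.*

Here area is measured with the round form $\sigma_0$ of total area one.

**Proof that (2) fails.** Let $\kappa:\Gamma\to S^2$ be an equivariant map of degree one and non-negative Jacobian, collapsing the complement of a disc centred on $\partial\Gamma_+$. Then $f_1=\kappa f_0$ satisfies the hypothesis of Proposition 3.3.

Choose $\sigma_\Gamma$ anti-invariant under the reflection, with $\sigma_\Gamma\ge(1-\frac1m)\kappa^*\sigma_0$. Then $\mathrm{Ar}(f)<m-1$ implies $\mathrm{Ar}(\kappa f)<m$.

If (2) held, Theorem 2.2 would make $\mathcal A_d^{m-1}\hookrightarrow\mathcal A_d^{d+2K'}$ an isomorphism on mod 2 homology. By the Serre spectral sequence, the same would hold after applying $X\mapsto X_\tau$. The larger space contains $f_0$, so every $[f_0]_N$ would come from $\mathcal A_d^{m-1}$. Composing with $\kappa$ contradicts Proposition 3.3. □

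### 3.4 Energy bounds the degree of a subbundle

To $y\in S^2$ associate the Hermitian involution
$$G(y)=\begin{pmatrix}y_3&y_1-iy_2\\ y_1+iy_2&-y_3\end{pmatrix}.$$
Give $\Sigma$ an $\iota$-invariant conformal structure. For $f:\Omega\to S^2$ write $G=G\circ f$. Let $\mathcal E(f)$ be the bundle on $\Sigma$ whose holomorphic sections are pairs $(\psi_+,\psi_-)$ of holomorphic $\mathbb C^2$-valued functions on $\Omega$ and $\iota\Omega$, with $\psi_-=G\psi_+$ along $C$.

Birkhoff factorization [PS86, §8.1] supplies local holomorphic frames which are smooth up to $C$ from both sides. So $\mathcal E(f)$ is a holomorphic bundle of rank two. Its degree is zero, since $\det G=-1$.

**Proposition 3.4.** *Every holomorphic line subbundle $M\subset\mathcal E(f)$ satisfies*
$$2\pi\deg M\le E(f|_\Omega).$$

In the proof, $\|\cdot\|$ is the $L^2$ norm on $\Omega$, and $|dz|^2=2$. We first lift $f$ to $\mathbb C^2$ economically.

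**Lemma 3.5.** *The $+1$ eigenbundle of $G$ has a Lipschitz section $s$, defined locally up to constant phases, such that $|s|\le1$, $|s|=1$ on $C$, and $2\|ds\|^2\le E(f|_\Omega)$.*

**Proof.** For a local unit section $\hat s$ write $d\hat s=iA\hat s+\eta$, with $A$ real and $\eta\perp\hat s$. Then $|\eta|^2=\frac14|df|^2$. The form $dA=-i\eta^*\wedge\eta$ is globally defined, and $|dA|\le|\eta|^2$.

Solve $d{*du}=dA$ with $u|_C=0$. After changing the phase of $\hat s$ we have $A=*du$, which determines $\hat s$ up to a constant phase. Put $s=e^{-|u|}\hat s$. Then
$$|ds|^2=e^{-2|u|}\big(2|du|^2+|\eta|^2\big).$$
The function $\beta(u)=\mathrm{sign}(u)(1-e^{-2|u|})$ is $C^1$ and vanishes on $C$. Hence
$$\int2e^{-2|u|}|du|^2=\int d\beta(u)\wedge*du=-\int\beta(u)\,dA\le\int(1-e^{-2|u|})|\eta|^2 .$$
Adding gives $\|ds\|^2\le\|\eta\|^2=\frac12E(f|_\Omega)$. □

**Proof of Proposition 3.4.**

**Step 1: The degree as a boundary integral.** For $x\in\Omega$, let $a(x)$ and $b(x)$ be the orthogonal projections of $\mathbb C^2$ onto $M_x$ and $M_{\iota x}$. Along $C$ we have $b=GaG$.

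Let $e,e'$ be local unit vectors spanning their images. Then $\phi=(1-a)de$ has type $(1,0)$, and $\phi'=(1-b)de'$ has type $(0,1)$.

Projecting the trivial connection gives a connection on $M$ over each half of $\Sigma$. The curvatures contribute $-\|\phi\|^2$ and $-\|\phi'\|^2$ to $2\pi\deg M$. Along $C$ the two connections differ by $e^*G\,dG\,e$. Thus
$$2\pi\deg M=-\|\phi\|^2-\|\phi'\|^2+i\oint_C\mathrm{tr}(a\,G\,dG).\tag{3.2}$$

On $C$ we have $G=2ss^*-1$ and $G\,dG=2(s\eta^*-\eta s^*)$, where $\eta=(1-ss^*)ds$. Both $G\,dG$ and $a-b$ anticommute with $G$. It follows that $s^*(a-b)s=0$, and that
$$i\,\mathrm{tr}(aG\,dG)=\tfrac i2\,\mathrm{tr}\big((a-b)G\,dG\big)=2\,\mathrm{Im}\,s^*(a-b)\,ds=\alpha_a-\alpha_b .$$
Here $\alpha_a=\mathrm{Im}\,s^*(2a-1)ds$, and $\alpha_b$ is defined likewise. These are single-valued Lipschitz forms on $\Omega$.

**Step 2: Estimating the boundary integral.** Put
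$$X^2=|a\,\partial s|^2+|(1-a)\bar\partial s|^2,\qquad Y^2=|a\,\bar\partial s|^2+|(1-a)\partial s|^2,$$
so that $|ds|^2=X^2+Y^2$. As a density,
$$d\alpha_a=X^2-Y^2+2\,\mathrm{Im}(s^*da\wedge ds).$$
Since $da=\phi e^*+e\phi^*$ and $\phi$ has type $(1,0)$,
$$s^*da\wedge ds=(s^*\phi)\wedge(e^*\bar\partial s)+(s^*e)\,\phi^*\wedge\partial s .$$
The norm of this form is at most
$$|\phi|\big(|(1-a)s|\,|a\bar\partial s|+|as|\,|(1-a)\partial s|\big)\le|\phi|\,Y.$$
Hence $d\alpha_a\le X^2-Y^2+2|\phi|Y\le|ds|^2+|\phi|^2$. By Stokes' theorem,
$$\oint_C\alpha_a\le\|ds\|^2+\|\phi\|^2.$$

The same argument, for the conjugate complex structure on $\Omega$, gives $-\oint_C\alpha_b\le\|ds\|^2+\|\phi'\|^2$. Now (3.2) yields $2\pi\deg M\le2\|ds\|^2$, and Lemma 3.5 completes the proof. □

### 3.5 Proof of Proposition 3.3

Identify the Teichmüller space of $\Sigma$ with $\mathbb R^n$, where $n=0$ if $g=0$. Put
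$$N=n+2(2m+g-1).$$
Suppose the proposition fails for this $N$. Then there are a finite complex $W$ with a free involution $\tau$, an equivariant family $f_w:\Sigma\to S^2$, and disjoint invariant subcomplexes $S^N$ and $V$, such that:

1. $f_w=f_1$ on $S^N$, where $\tau$ is the antipodal map;
2. $\mathrm{Ar}(f_w)<m$ on $V$;
3. $[\mathbb{RP}^N]$ is homologous mod 2, in $W/\tau$, to a cycle in $V/\tau$.

Let $x\in H^1(W/\tau;\mathbb F_2)$ classify the double cover. We construct a class of degree $N$ which vanishes on $V/\tau$ but not on $\mathbb{RP}^N$.

**Step 1: Conformal structures.** Take $\mathsf g_0$ invariant under $\iota$, with conformal class $c_0$. By (3.1) and a cut-off we find conformal structures $c_w$ with $c_{\tau w}=\iota^*c_w$, such that $c_w=c_0$ on $S^N$ and
$$E(f_w,c_w)<4\pi m\quad\text{on }V.\tag{3.3}$$

For a conformal structure $c$, define a diffeomorphism $\varphi_c:(\Sigma,c_0)\to(\Sigma,c)$ homotopic to the identity, as follows.

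- If $g=0$, it is the conformal map fixing three chosen points of $C$.
- If $g=1$, it is the affine map of flat structures fixing one chosen point of $C$.
- If $g\ge2$, it is the harmonic map of hyperbolic structures [SY78].

This map depends continuously on $c$ [EE69]. By uniqueness, $\varphi_{c_0}=\mathrm{id}$ and $\varphi_{\iota^*c}=\iota\varphi_c\iota$. Also $\varphi_c^*c$ depends only on the Teichmüller class $[c]$.

Replace $(f_w,c_w)$ by its pull-back under $\varphi_{c_w}$. All the properties above persist. Moreover the odd map
$$\Theta:W\to\mathbb R^n,\qquad\Theta(w)=[c_w]-[c_{\tau w}],$$
now vanishes only where $c_w$ is $\iota$-invariant.

Let $\hat c_w$ be the conformal class of the sum of the metrics in $c_w$ and $c_{\tau w}$ having the area density of $\mathsf g_0$. Then $\hat c_w$ is $\iota$-invariant, $\hat c_{\tau w}=\hat c_w$, and $\hat c_w=c_w$ wherever $\Theta=0$.

**Step 2: A family of Fredholm operators.** Let $\mathcal E_w=\mathcal E(f_w|_\Omega)$, formed using $\hat c_w$. With $\epsilon=\mathrm{diag}(-1,1)$ we have $G(f_{\tau w})=-\epsilon G(f_w)\epsilon$ along $C$. So
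$$(\psi_+,\psi_-)\mapsto(\epsilon\psi_+,-\epsilon\psi_-)\tag{3.4}$$
is an isomorphism $\mathcal E_w\to\mathcal E_{\tau w}$, lifting $\tau$ to an involution.

Fix a line bundle of degree $m$ with a unitary connection. Twisting it by flat line bundles gives a family $M_\xi$, for $\xi\in\mathbb T=H^1(\Sigma;U(1))$. Let $D_{w,\xi}$ be the $\bar\partial$-operator on $W^{1,2}$ sections of $\mathcal E_w\otimes M_\xi^{-1}$.

To see that these form a continuous Fredholm family, extend $G(f_w)G(f_{w_0})^{-1}$ from $C$ to a gauge transformation over $\iota\Omega$, for $w$ near $w_0$. In the resulting trivialization, $D_{w,\xi}$ differs from a smooth Cauchy–Riemann operator by a bounded term of order zero.

By Riemann–Roch the index is $-\rho$, where $\rho=2m+2g-2$. By (3.4) the family descends to $(W/\tau)\times\mathbb T$, and so has an index class $\mathrm{Ind}$ in complex $K$-theory. Define
$$\zeta=\int_{\mathbb T}c_{\rho+1}(-\mathrm{Ind})\ \bmod2\ \in H^{N-n}(W/\tau;\mathbb F_2).$$

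**Step 3: The class $x^n\zeta$ vanishes on $V/\tau$.** Let $w\in V$ and $\Theta(w)=0$. A nonzero element of $\ker D_{w,\xi}$ generates a line subbundle of degree at least $m$ in $\mathcal E_w\cong\mathcal E_{\tau w}$. Apply Proposition 3.4 to both $f_w$ and $f_{\tau w}$:
$$E(f_w,c_w)=E(f_w|_\Omega)+E(f_{\tau w}|_\Omega)\ge4\pi m .$$
This contradicts (3.3).

Hence $D_{w,\xi}$ is injective for all $\xi$ and all $w$ in an invariant neighbourhood of $\Theta^{-1}(0)$ in $V$. There $-\mathrm{Ind}$ is a vector bundle of rank $\rho$, so $\zeta=0$. The complement of $\Theta^{-1}(0)$ maps equivariantly to $S^{n-1}$, so there $x^n=0$. These two open sets cover $V$, and the product $x^n\zeta$ vanishes.

**Step 4: The class $x^n\zeta$ is nonzero on $\mathbb{RP}^N$.** Along $C$ the matrix $G(f_1)$ is off-diagonal. So $\mathcal E(f_1)$ is the sum of two line bundles, of degrees $m$ and $-m$, on which (3.4) acts by $+1$ and $-1$ respectively. Therefore, over $\mathbb{RP}^N\times\mathbb T$,
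$$-\mathrm{Ind}=I_1+I_2\otimes\Lambda .$$
Here $\Lambda$ is the complexified tautological line bundle, and $I_1,I_2\in K(\mathbb T)$ have ranks $g-1$ and $2m+g-1$.

Both $I_1$ and $I_2$ have total Chern class $e^\theta$, where $\theta$ is the theta class and $\int_{\mathbb T}\theta^g=g!$ [ACGH85, Chapters VII and VIII]. Put $u=c_1(\Lambda)$. We may compute universally, in the torsion-free cohomology of $\mathbb{CP}^\infty\times\mathbb T$:
$$\int_{\mathbb T}c(-\mathrm{Ind})=\int_{\mathbb T}(1+u)^{2m+g-1}\exp\Big(\theta+\frac\theta{1+u}\Big)=(1+u)^{2m-1}(2+u)^g .$$
The class $c_{\rho+1}$ contributes the leading term $u^{2m+g-1}$. Since $u\equiv x^2$ mod 2, we get $x^n\zeta=x^N\ne0$.

Steps 3 and 4 contradict property 3 of $W$. This proves Proposition 3.3, and with it Theorem 2.3. □

## 4 Computations when the domain and range are spheres

### 4.1 Description of results

In this section $\Sigma=\Gamma=S^2$. By Theorem 2.2 it suffices to consider $d\ge0$.

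**Theorem 4.1.** *For every $d\ge0$, the inclusion $\mathrm{Rat}_d\hookrightarrow\mathcal M_d^K$ is a homotopy equivalence if and only if $K\le1$.*

The equivalence for $d=0,1$ is due to Coffey [Cof04]. For higher levels, let $P_d^\ell(t)$ be the rational Poincaré polynomial of $\mathcal M_d^K$ for $\ell<K\le\ell+1$, and put
$$\Pi_d=\prod_{k\ge d}\frac{1+t^{4k+1}z^{k+1}}{1-t^{4k}z^k}\qquad(d\ge1).$$

**Theorem 4.2.** *We have*
$$\sum_{\ell\ge0}P_d^\ell z^\ell=(1+t^3)\Big(\frac1{1-z}+\frac{\Pi_d-1}{1+tz}\Big)\quad(d\ge1),$$
$$\sum_{\ell\ge0}P_0^\ell z^\ell=(1+t^2)\Big(\frac{1+tz}{1-z}+\Pi_1-1\Big).$$

**Example 4.3.** For $1<K\le2$ we get $(1+t^2)(1+t+t^4)$ in degree zero and $(1+t^3)(1+t^4)$ in degree one. (The second case of Theorem 4.3 in [Cof04] should read $d=-1$, as its proof shows.) For $d\ge1$, the space $\mathcal M_d^K$ has the rational homology of $S^3$ exactly when $K\le d$. So the jumps at $k<d$, which Theorem 2.3 detects, are invisible rationally.

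### 4.2 Strategy of proof: fibred almost complex structures

Fix the standard complex structure $j$ on $\Sigma$. Let $\mathcal J$ be the space of almost complex structures on $\Sigma\times\Gamma$ of the form
$$J(v_1,v_2)=(jv_1,\ Iv_2+\nu v_1),\qquad I\nu=-\nu j .$$
Here $I$ is a positively oriented complex structure on the vertical tangent bundle.

The form $\sigma$ tames $J$ exactly when $\|\nu\|<2$ pointwise, in the metrics $K\omega(\cdot,j\cdot)$ and $\sigma_\Gamma(\cdot,I\cdot)$. Let $\mathcal J^K$ denote the tame structures. Shrinking $\nu$ to zero shows that $\mathcal J^K$ and $\mathcal J$ are contractible.

For $d\in\mathbb Z$, let $\mathcal X_d\subset\mathcal J\times\mathcal M_d$ consist of the pairs for which the graph of $f$ is $J$-holomorphic. Let $\mathcal X_d^K$ be the part over $\mathcal J^K$.

**Lemma 4.4.** *The projections $\mathcal X_d^K\to\mathcal M_d^K$ and $\mathcal X_d\to\mathcal M_d$ are homotopy equivalences.*

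**Proof.** Put $A=df$. The graph is holomorphic when $\nu=Aj-IA$ along it, and then $\|\nu\|^2=|A|_I^2-2\det A$. Here $|A|_I$ is the Hilbert–Schmidt norm, whose square has infimum $2|\det A|$ as $I$ varies. So $I$ can be chosen with $\|\nu\|<2$ exactly when $\det A>-1$, that is, when the graph is symplectic.

Represent $I$ by an inner product $Q$, up to scale. The condition becomes $\mathrm{tr}(A^*QA)<(4+2\det A)\sqrt{\det Q}$, which is convex in $Q$.

For fixed $(I,f)$, the admissible extensions of $\nu$ off the graph also form a convex set. One is obtained, continuously in $(I,f)$, by parallel transport in the fibres followed by a cut-off. Partitions of unity now solve every relative lifting problem over a disc. The second statement follows by letting $K\to\infty$. □

We shall stratify $\mathcal J$ by the graphs of negative degree. By reflection, the strata are themselves spaces of the kind we wish to compute, at lower levels. This gives a recursion.

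### 4.3 The strata, and the proof of Theorem 4.1

We use three standard facts about $J$-holomorphic graphs [Gro85, MS12].

- **(a)** Distinct graphs of degrees $d,d'$ meet in $d+d'$ points. Each point is counted with a positive multiplicity, equal to the order of contact.
- **(b)** A sequence of graphs of fixed degree, with $J$ convergent, subconverges to a graph together with fibre bubbles. The degree of the graph drops by the total degree of the bubbles.
- **(c)** The linearized operator is a real Cauchy–Riemann operator on a line bundle of degree $2d$. For $d\ge0$ it is onto, with kernel of dimension $4d+2$. For $d=-k<0$ it is injective, with an oriented cokernel of dimension $4k-2$.

By (a), each $J$ has at most one graph of negative degree. Let $U_k$ be the set of $J$ having one of degree $-k$, and $U_0$ the set having none. By (b), the set $\mathcal J_{\le k}=U_0\cup\dots\cup U_k$ is open, and $U_k\cong\mathcal X_{-k}$ for $k\ge1$.

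Variations of $\nu$ span the cokernel in (c). So for $k\geq 1$ the stratum $U_k$ is a cooriented submanifold of codimension $4k-2$, as in [Abr98, AM00]. Each $U_k$ is connected, by Lemma 4.4 for $k\ge1$ and by codimension for $k=0$. It contains the complex structure of the Hirzebruch surface $\mathbb P(\mathcal O\oplus\mathcal O(2k))$.

For $d\ge0$, the map $\mathcal X_d\to\mathcal J$ is a submersion by (c), and its image lies in $\mathcal J_{\le d}$ by (a).

**Lemma 4.5.** *For $0\le k\le d$, the map $\mathcal X_d|_{U_k}\to U_k$ is a fibration. Moreover:*

1. *$\mathcal X_0\cong U_0\times S^2$.*
2. *If $k=d\ge1$, the fibre is contractible.*
3. *If $k<d$, the inclusion of the fibre in $\mathcal M_d$ is an isomorphism on rational homology, and both have the rational homology of $S^3$.*

**Proof.** We use the following principle. Consider a proper injection over $U_k$ between two submersions whose fibres have the same dimension. It is open, by invariance of domain. So it is a homeomorphism if its source is nonempty and its target is connected. In each case below, the Hirzebruch surface shows that the source is nonempty.

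**Case $k=d=0$.** Evaluation at a point of $\Sigma$ is injective by (a) and proper by (b). This gives (1).

**Case $k=d\ge1$.** Let $L_\infty$ be the negative graph. Graphs of degree $k$ miss it. Evaluate them at $2k+1$ fixed points $z_i$, obtaining a point of $\prod_i(\Gamma\setminus L_\infty(z_i))$. This is injective by (a).

If bubbling occurs, the limit graph has degree less than $k$, so it is $L_\infty$. There are at most $2k$ bubbles, so some value tends to $L_\infty(z_i)$. Thus evaluation is proper, which gives (2).

**Case $k<d$.** By the previous cases we can choose disjoint graphs $L_0,L_\infty$ of degrees $k,-k$, continuously over $U_k$. A graph $f$ of degree $d$ meets them in disjoint divisors $D_0,D_\infty$ on $\Sigma$, of degrees $d+k$ and $d-k$.

Fix $z\in\Sigma$, and restrict to the graphs whose divisors miss $z$. Consider
$$f\mapsto(D_0,D_\infty,f(z)),\qquad f(z)\in\Gamma\setminus\{L_0(z),L_\infty(z)\}.$$
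Two graphs with the same image meet with total multiplicity at least $2d+1$, so they coincide.

For properness, suppose the images converge, and let $f_\infty$ be the limit graph. If $f_\infty\ne L_0$, every bubble point lies in the limit of $D_0$, and likewise for $L_\infty$. At least one of these statements applies, so there is no bubble at $z$. Then the value $f_\infty(z)$ shows that both apply. As the limit divisors are disjoint, there are no bubbles at all.

Hence $\mathcal X_d|_{U_k}$ is a bundle of annuli over the product of $U_k$ with the space of disjoint pairs of divisors. In particular it fibres over $U_k$.

It remains to check (3) for the Hirzebruch surface. There the fibre $R$ is the space of pairs of coprime binary forms of degrees $d+k$ and $d-k$, modulo a common scalar. By Vassiliev [Vas15], the space of pairs with nonzero resultant has the rational cohomology of $S^1\times S^3$. The resultant has nonzero degree on the scalar orbits, so $R$ has the rational homology of $S^3$ by Leray–Hirsch.

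The space $\mathcal M_d$ is nilpotent. The evaluation fibration $\mathcal M_d\to S^2$, whose boundary map $\pi_2(S^2)\to\pi_3(S^2)$ is multiplication by $\pm2d$, shows that its only rational homotopy group is $\pi_3$, detected by evaluation. On the $SU(2)$-orbit of the pair $(x^{d+k},y^{d-k})$, evaluation is
$$(\alpha,\beta)\mapsto[\alpha^{d+k}:\beta^{d-k}].$$
This map has Hopf invariant $\pm(d^2-k^2)\ne0$, which proves (3). □

**Proof of Theorem 4.1.** If $K\le1$, no graph of negative degree is symplectic, so $\mathcal J^K\subset U_0$. Thus $\mathcal X_d^K$ fibres over the contractible space $\mathcal J^K$. The fibre over the product complex structure is $\mathrm{Rat}_d$, and Lemma 4.4 gives the equivalence.

If $K>1$, then $\mathcal M_d^1\hookrightarrow\mathcal M_d^K$ is not an equivalence, by Theorem 2.3. □

### 4.4 Proof of Theorem 4.2

Homology is now rational. For a space $Y$ over $\mathcal J$, let $F_\ell Y$ be its part over $\mathcal J^{\ell+1}$, and put $F_{-1}Y=\emptyset$. Define
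$$\mathrm{Gr}(Y)=\bigoplus_{n,\ell}H_n(F_\ell Y,F_{\ell-1}Y).$$
We record the degree $n$ by $t$ and the level $\ell$ by $z$. The boundary maps of triples give a differential $\partial$, lowering both by one. The symbol $[i,j]$ raises degree by $i$ and level by $j$. Put
$$A_d=\mathrm{Gr}(\mathcal X_d),\qquad B_d=\mathrm{Gr}(\mathcal J_{\le d})\otimes H_*(S^3).$$

**Step 1: Two exact sequences.** Let $d\ge1$. Lemma 4.4, Theorem 2.2 and reflection give $F_\ell U_d\simeq F_{\ell-d}\mathcal X_d$, compatibly with the inclusions. Both sides are empty for $\ell<d$.

Consider the map $\mathcal X_d\to\mathcal J_{\le d}\times\mathcal M_d$. It is a homology isomorphism over each $F_\ell U_k$ with $k<d$, by Lemma 4.5. The Gysin sequences of the strata and the five lemma show that it is one over $F_\ell\mathcal J_{\le d-1}$.

Over $U_d$ it is, up to homotopy, a section of $U_d\times\mathcal M_d\to U_d$, with relative homology $H_{*-3}(U_d)$. The Thom isomorphism in codimension $4d-2$ therefore gives a long exact sequence
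$$\cdots\to A_d[4d,d]\to A_d\to B_d\to A_d[4d+1,d]\to\cdots\tag{4.1}$$
The Gysin sequence of $\mathcal X_d|_{U_d}\subset\mathcal X_d$ gives a second one:
$$\cdots\to A_d[4d-3,d]\to B_{d-1}\to A_d\to A_d[4d-2,d]\to\cdots\tag{4.2}$$
All the maps commute with $\partial$, up to sign.

**Step 2: The sequences are short exact.** We claim that $A_d$ for $d\geq 1$, and $B_d$ for $d\geq 0$, vanish unless $n\equiv\ell\pmod3$.

Use induction on $\ell$, and for each $\ell$ descending induction on $d$. If $d\ge\ell$, then $F_\ell\mathcal J_{\le d}=\mathcal J^{\ell+1}$ is contractible, so the claim holds for $B_d$ at level $\ell$. Sequence (4.1) passes the claim from $B_d$ to $A_d$, and (4.2) passes it from $A_d$ to $B_{d-1}$.

The last displayed terms in (4.1) and (4.2) are then supported where $n\equiv\ell+1$. So the maps into them vanish, and both sequences are short exact. For Poincaré series this says
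$$(1-t^{4d}z^d)\,A_d=B_d=(1+t^{4d+1}z^{d+1})\,A_{d+1}.$$
At levels below $d$, the series $A_d$ equals $1+t^3$. Hence
$$A_d=(1+t^3)\Pi_d,\qquad B_0=(1+t^3)(1+tz)\Pi_1 .\tag{4.3}$$

**Step 3: The differential is exact at positive levels.** Write $\mathcal H_\ell$ for the $\partial$-homology at level $\ell$. The spectral sequence of the filtration converges to $H_*(\mathcal M_d)=H_*(S^3)$. Level zero maps isomorphically onto this, by Lemma 4.5. So $\mathcal H_0(A_d)=H_*(S^3)$, and nothing at a positive level survives.

By (4.3), $A_d$ vanishes at levels $0<\ell<d$. At level $d$ it lies in degrees $4d$ and $4d+3$, and at levels $\ell\ge d+2$ it lies in degrees greater than $4d+4$. So the classes at level $d$ can only be killed by $\partial$, and $\mathcal H_d(A_d)=0$. By (4.1), the connecting map
$$\delta:\mathcal H_{d+1}(B_d)\to\mathcal H_0(A_d)\cong\mathbb Q^2$$
is onto.

We now show that $\mathcal H_\ell(A_d)=0$ for all $\ell\ge1$. Again we use induction on $\ell$ and descending induction on $d$, starting from $d>\ell$.

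Suppose $\mathcal H_\ell(A_{d+1})=0$. By (4.2), $\mathcal H_\ell(B_d)$ is a quotient of $\mathcal H_{\ell-d-1}(A_{d+1})$. It therefore vanishes unless $\ell=d+1$. In that case it has dimension at most two, so $\delta$ is injective.

In either case (4.1) shows that $\mathcal H_\ell(A_d)$ is a quotient of $\mathcal H_{\ell-d}(A_d)$. This vanishes unless $\ell=d$, and that case was settled above.

**Step 4: Truncating.** Let $Z_\ell$ be the image of $\partial$ at level $\ell$, and let $Z$ be the generating series of these groups. For $d\ge1$, Step 3 gives
$$H_*(F_\ell\mathcal X_d)=H_*(S^3)\oplus Z_\ell,\qquad A_d=(1+t^3)+(1+tz)Z.$$
With (4.3), this is the first formula.

For $d=0$, the series of $\mathrm{Gr}(U_0)$ is $(1+tz)\Pi_1$. By Step 3 and (4.2) with $d=1$, its $\partial$-homology has series $1+tz$. So in this case $Z=\Pi_1-1$.

These boundaries lie in degrees at least four, so no higher differentials occur. Thus $F_\ell U_0$ has Poincaré polynomial $1$ for $\ell=0$, and $1+t+Z_\ell$ for $\ell\ge1$. The second formula follows from $\mathcal X_0\cong U_0\times S^2$. □
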